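\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Seifert Forms of Fibred Knots]{Seifert Forms of Fibred Knots and Stallings' Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Seifert form, fibred knot, Stallings' twist, algebraic concordance, fractional Dehn twist}
\subjclass[2020]{Primary 57K10; Secondary 57K20.}

\begin{abstract}
The Seifert form of a fibred knot is unimodular. We prove the converse in $S^3$ in a stable range: every unimodular Seifert form whose symmetrization contains thirty hyperbolic planes belongs to a fibred knot. An arbitrary unimodular Seifert form belongs to a fibred knot once one fixed metabolic form of genus six is added to it. This determines which algebraic concordance classes contain fibred knots. Each such class contains hyperbolic fibred knots with every fractional Dehn twist coefficient that can occur in $S^3$.
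\end{abstract}

\maketitle

\section{Introduction}

A Seifert surface $F$ for a knot carries a bilinear form $V$ on $H_1(F)$, which records the linking numbers of curves with their push-offs. If $F$ is a fibre, then $V$ is unimodular. The realization problem asks which unimodular Seifert forms belong to fibred knots in $S^3$. Precise definitions are given in Section~\ref{basics}.

In high odd dimensions all of them occur, by work of Durfee \cite{Du} and Kato \cite{Ka}, and Lines \cite{Li} studied which arise from plumbing and twisting. In $S^3$, Burde \cite{Bu} realized every monic Alexander polynomial, and Morton \cite{Mo} did so by infinitely many knots when the degree exceeds two. One polynomial can belong to many forms, and these constructions do not prescribe the form. Every unimodular Seifert form comes from a fibred knot in some homology sphere, so the difficulty is to make that manifold $S^3$. Hopf plumbing alone does not suffice, as Melvin and Morton showed \cite{MM}. As far as we know, the problem has remained open even up to algebraic concordance.

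Our approach shares its use of Stallings' twists with work of Kazez and Roberts \cite{KR}. They alter a monodromy by twisting along an unknotted, untwisted curve in the fibre, which does not change the ambient manifold, and they control the result by following a few arcs. We prescribe the monodromy on a few arcs, in a way that supplies such curves, and let the rest of it vary. Section~\ref{basics} introduces the homological record of these arcs, which we call a Stallings system.

In Section~\ref{twists} we show that when such a system is as large as possible, the remaining freedom in the monodromy is exactly that of a Heegaard gluing. The gluing can then be chosen to give $S^3$. Section~\ref{stab} shows that a system of small fixed rank allows Hopf bands to be removed algebraically until this situation is reached.

The main result, Theorem~\ref{main}, is proved in Section~\ref{S3}. It states that a unimodular Seifert form $V$ belongs to a fibred knot in $S^3$ whenever $V+V^T$ contains $30$ orthogonal hyperbolic planes. This covers every form of genus $g$ with signature at most $2g-60$ in absolute value for which the cokernel of $V+V^T$ is generated by $2g-61$ elements. We do not decide the realization problem for all of the remaining forms, which include the definite ones.

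Section~\ref{applications} settles the problem up to algebraic concordance, with no exceptions. Theorem~\ref{stable} gives a single metabolic form $W$ such that $V\oplus W$ is realized for every unimodular $V$. We then use the cabling construction of \cite{KR} to show, in Theorem~\ref{fdtc}, that every fibred knot is ribbon concordant to a hyperbolic fibred knot with any allowable fractional Dehn twist coefficient. Hubbard et al.\ \cite[Question 8.2]{HKK} asked whether this coefficient vanishes for hyperbolic fibred slice knots, and He \cite{He} showed that it need not. Theorem~\ref{fdtc} extends his result to all coefficients and to the concordance classes of all fibred knots. For earlier constructions of concordances between fibred knots, see \cite{So,AR}.

\section{Computing Seifert forms from the monodromy}\label{basics}

Surfaces are compact and oriented, and their homeomorphisms are the identity on the boundary. We write $T_\gamma$ for the right Dehn twist about $\gamma$, and $M(h)$ for the closed manifold whose open book has monodromy $h$. We recall three standard facts.

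\begin{thm}\label{standard} \cite{FM,ZVC,St}
Let $F$ be a connected surface. In (1) and (2), assume that $\partial F$ is connected and contains the base point.

(1) Every automorphism of $\pi_1F$ that fixes the class of $\partial F$ is induced by a homeomorphism. So is every symplectic automorphism of $H_1(F)$.

(2) The group $\pi_1M(h)$ is the quotient of $\pi_1F$ by the relations $h(x)=x$. In particular $H_1(M(h))$ is the cokernel of $h_*-1$.

(3) Suppose $h$ is the identity near a nonseparating arc $\alpha$, and let $h'$ be its restriction to $F$ cut along $\alpha$. If a simple closed curve $\gamma$ crosses $\alpha$ exactly once, then $M(T_\gamma^{\pm1}h)\cong M(h')$.
\end{thm}

By Perelman's theorem \cite{MT}, $M(h)=S^3$ as soon as the group in (2) is trivial.

\begin{definition}
A {\it Seifert form} of genus $g$ is a bilinear form $V$ on $H=\Z^{2g}$ such that the alternating form $\la x,y\ra=V(x,y)-V(y,x)$ is unimodular. It is {\it realizable} if it is isomorphic to the Seifert form of the fibre of a fibred knot in $S^3$.
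\end{definition}

If $V$ itself is unimodular, define $A$ by $V(x,Ay)=V(y,x)$. Then $A$ is symplectic, $A-1$ is invertible over $\Z$, and
$$V(x,y)=\la x,(1-A)^{-1}y\ra .$$
Call a symplectic automorphism $A$ {\it admissible} if $A-1$ is invertible. The formula identifies unimodular Seifert forms with admissible automorphisms.

For a fibred knot, $A$ is the action of the monodromy on homology. Other conventions replace $V$ by $-V$ or $\pm V^T$. These changes are also produced by mirroring and reversing the knot, so they do not affect realizability. Thus $V$ is realizable if and only if $A$ is induced by some $h$ with $M(h)=S^3$. In that case we also call $A$ realizable.

It is convenient to work with the form
$$U(x,y)=\la x,Ay-y\ra .$$
Direct computation gives
\begin{equation}\label{identity}
U(y,x)=\la Ax,(A-1)y\ra=V\big((1-A)x,(1-A)y\big).
\end{equation}
In particular $U+U^T$ is isomorphic to $V+V^T$. The symbol $\perp$, and the words {\it isotropic} and {\it unimodular} applied to a sublattice, always refer to $\la\,,\ra$.

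\begin{definition}
A {\it Stallings system} for $A$ is a sublattice $B\subset H$ such that $U(B,B)=0$, $B\cap AB=0$, and $B\oplus AB$ is a direct summand of $H$. We always write $C=(A-1)B$.
\end{definition}

\begin{lemma}\label{system}
Let $A$ be admissible.

(1) If $B$ is a Stallings system, then $B\oplus C=B\oplus AB$, and $C$ is isotropic and orthogonal to $B$. The map $y\mapsto U(\cdot\,,y)|_B$ sends $C^\perp$ onto the dual lattice $B^*$.

(2) A unimodular sublattice $B$ with $U(B,B)=0$ is a Stallings system.
\end{lemma}

\begin{proof}
The condition $U(B,B)=0$ says that $C\perp B$. By \eqref{identity} it also gives $C\perp AB$, so $C$ is isotropic. We have $U(y,b)=\la y,(A-1)b\ra$ and $U(b,y)=\la (A^{-1}-1)b,y\ra$. The lattice $(A^{-1}-1)B\oplus(A-1)B$ is the image of $B\oplus AB$ under the automorphism $(A-1)A^{-1}$, so it is a summand. Hence the functionals $U(y,\cdot)$ and $U(\cdot\,,y)$ on $B$ can be prescribed independently. The first vanishes exactly when $y\in C^\perp$, and (1) follows.

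In (2), $H=B\oplus B^\perp$. Since $A-1$ is invertible, $C$ is a summand of $H$, and it lies in $B^\perp$.
\end{proof}

The name comes from the following example, which is used again in Section~\ref{applications}. Compare \cite[Example 2.8]{KR} and \cite{Ya}.

\begin{example}\label{square}
Let $\Pi$ be the boundary connected sum of a positive and a negative Hopf band, with cores $a$ and $a'$. Let $\beta\subset\Pi$ be the arc that joins the two boundary circles not involved in the sum, crossing $a$ and $a'$ once each. Cutting along $\beta$ turns $\Pi$ into an annulus whose core $\kappa$ is the connected sum of $a$ and $a'$. This curve is unknotted and untwisted, so the annulus has a compressing disk $D$ on its positive side.

To each of the two Hopf bands plumb another of the same sign, on the negative side, along a spanning arc disjoint from $\beta$. Call the new cores $d$ and $d'$. The result is the fibre $F_R$ of the square knot $R$, and $D$ is a compressing disk for $F_R$ cut along $\beta$. Compressing gives an annulus whose core is the connected sum of $d$ and $d'$, which is again unknotted and untwisted. Thus cutting along $\beta$ turns $R$ into the two-component unlink.

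The monodromy $h_R$ moves $\beta$ to the right at one end and to the left at the other. The class of $\beta$ spans a Stallings system of rank one.
\end{example}

\section{Stallings' twists applied to Heegaard splittings}\label{twists}

Let $j$ be $1$ or $2$. Write a surface of genus $3j$ as a boundary connected sum $F=G\natural\Sigma$, where $G$ has genus $j$ and $\Sigma$ has genus $2j$. Choose free bases $a_i,b_i$ of $\pi_1G$ and $c_i,y_i$ of $\pi_1\Sigma$ so that
$$\partial F=\prod_{i=1}^j[a_i,b_i]\prod_{i=1}^{2j}[c_i,y_i],\qquad [x,y]=xyx^{-1}y^{-1},$$
and $\la a_i,b_i\ra=\la c_i,y_i\ra=1$. Let $N$ and $N_\Sigma$ be the normal closures of the $c_i$ in $\pi_1F$ and in $\pi_1\Sigma$, respectively.

Think of the $c_i$ as meridians of a handlebody. The homeomorphism in the next lemma slides one of its handles around each generator of $\pi_1G$.

\begin{lemma}\label{slide}
There is a homeomorphism $h_0$ of $F$ with the following properties.

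(1) The elements $h_0(x)x^{-1}$, $x\in\pi_1G$, normally generate $N$.

(2) $h_0(N)=N$, and modulo $N$ we have $h_0(y_{2i-1})=y_{2i-1}b_i^{-1}$ and $h_0(y_{2i})=y_{2i}a_i$.

(3) On homology, $h_0(a_i)=a_i+c_{2i-1}$ and $h_0(b_i)=b_i+c_{2i}$.
\end{lemma}

\begin{proof}
First let $j=1$, and write $a=a_1$, $b=b_1$, $z=b^{-1}c_1$ and $\delta=[c_1,y_1]$. Define $s$ to fix $c_2$ and $y_2$ and to send
$$a\mapsto ac_1,\qquad b\mapsto c_1^{-1}bc_1,\qquad c_1\mapsto z^{-1}c_1z,\qquad y_1\mapsto y_1z .$$
This map is onto, and it fixes each of $aba^{-1}$, $z$ and $y_1c_1^{-1}y_1^{-1}$. It is therefore an automorphism fixing $\partial F$. So is the map $\chi$ given by
$$a\mapsto aba^{-1},\quad b\mapsto a^{-1},\quad c_1\mapsto\delta c_2\delta^{-1},\quad y_1\mapsto\delta y_2\delta^{-1},\quad c_2\mapsto c_1,\quad y_2\mapsto y_1 .$$

Put $s'=\chi s\chi^{-1}$. It fixes $c_1$ and $y_1$, sends $c_2$ to a conjugate of itself, and fixes $\pi_1G$ modulo $c_2$. Modulo $N$ it sends $y_2$ to $y_2a$. Also $s'(aba^{-1})=aba^{-1}\delta c_2\delta^{-1}$, and $s'$ fixes the homology class of $a$.

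Let $h_0=s's$. Then
$$h_0(aba^{-1})=aba^{-1}\,\delta c_2\delta^{-1},\qquad h_0(a)=s'(a)\,c_1 .$$
The relation $h_0(aba^{-1})=aba^{-1}$ kills $c_2$, and then $h_0(a)=a$ kills $c_1$. Since $h_0$ fixes $\pi_1G$ modulo $N$, this proves (1). Properties (2) and (3) follow from the same formulas.

Now let $j=2$. Put $\epsilon=[c_1,y_1][c_2,y_2]$, $a'=\epsilon^{-1}a_2\epsilon$ and $b'=\epsilon^{-1}b_2\epsilon$. Then
$$\partial F=[a_1,b_1][c_1,y_1][c_2,y_2]\cdot[a',b'][c_3,y_3][c_4,y_4].$$
Let $h_0$ act as above on each of these two sets of six generators. The relations coming from $a_1$ and $b_1$ kill $c_1$ and $c_2$, and hence $\epsilon$ and $h_0(\epsilon)$. The relations coming from $a_2$ and $b_2$ then agree with those from $a'$ and $b'$, which kill $c_3$ and $c_4$. This gives (1). Properties (2) and (3) hold because $\epsilon\in N$.
\end{proof}

Extend homeomorphisms of $\Sigma$ to $F$ by the identity.

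\begin{lemma}\label{heegaard}
For every homeomorphism $f$ of $\Sigma$,
$$\pi_1M(h_0f)\cong\pi_1\Sigma\big/\big(N_\Sigma\cdot f^{-1}(N_\Sigma)\big).$$
\end{lemma}

\begin{proof}
Apply Theorem~\ref{standard}(2). The relations coming from $\pi_1G$ kill exactly $N$. The group $\pi_1F/N$ is free on the $a_i$, $b_i$ and $y_i$. By Lemma~\ref{slide}(2) it is also free on the elements $y_i$ and $y_i'=h_0(y_i)$.

Let $\rho$ and $\rho'$ be the maps from $\pi_1\Sigma$ onto the free groups on the $y_i$ and on the $y_i'$ that kill $N_\Sigma$ and send $y_i$ to $y_i$ and $y_i'$, respectively. The remaining relations read $\rho'(f(x))=\rho(x)$ for $x\in\pi_1\Sigma$. Hence $\pi_1M(h_0f)$ is the pushout of the surjections $\rho$ and $\rho'f$. This is the quotient of $\pi_1\Sigma$ by the product of their kernels.
\end{proof}

The group on the right is that of a Heegaard splitting with gluing map $f$. Lemma~\ref{heegaard} is a form of the correspondence between fibrations and Heegaard splittings of sutured manifolds \cite{Go}.

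Let $r$ be the homeomorphism of $\Sigma$ given by $c_i\mapsto c_iy_ic_i^{-1}$, $y_i\mapsto c_i^{-1}$. Then $r^{-1}(N_\Sigma)$ is the normal closure of the $y_i$, so $M(h_0r)=S^3$. The manifold does not change if $r$ is composed on either side with maps preserving $N_\Sigma$, such as twists about meridians. This freedom is enough to reach every homology class, by the argument familiar for homology spheres \cite{Bi,Mr}.

\begin{prop}\label{base}
Let $j\in\{1,2\}$. An admissible automorphism of genus $3j$ with a unimodular Stallings system of rank $2j$ is realizable.
\end{prop}

\begin{proof}
Choose a symplectic basis $a_i,b_i$ of $B$, and put $c_{2i-1}=(A-1)a_i$ and $c_{2i}=(A-1)b_i$. By Lemma~\ref{system}, the $c_i$ form a basis of the Lagrangian summand $C$ of $B^\perp$. Extend them to a symplectic basis $c_i,y_i$ of $B^\perp$, and use these bases to identify $H$ with $H_1(F)$.

By Lemma~\ref{slide}(3), $\phi=(h_0)_*^{-1}A$ is the identity on $H_1(G)$. It is therefore a symplectic automorphism of $H_1(\Sigma)$. If $f$ induces $\phi$, then $h_0f$ induces $A$, so $H_1(M(h_0f))=0$. By Lemma~\ref{heegaard}, the Lagrangian $\phi^{-1}(C)$ is complementary to $C$.

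Every symplectic automorphism preserving $C$ is induced by a homeomorphism preserving $N_\Sigma$ \cite{Bi}. Choose such a homeomorphism $w$ so that $w_*$ fixes each $c_i$ and sends the $y_i$ to the dual basis of $\phi^{-1}(C)$. Then $\phi w_*r_*^{-1}$ preserves $C$, so it is induced by some $w'$ preserving $N_\Sigma$. The map $f=w'rw^{-1}$ induces $\phi$, and
$$N_\Sigma\cdot f^{-1}(N_\Sigma)=w\big(N_\Sigma\cdot r^{-1}(N_\Sigma)\big)=\pi_1\Sigma .$$
Hence $M(h_0f)=S^3$.
\end{proof}

\begin{example}\label{genus3}
When $j=1$, the map $h_0r$ is the monodromy of a genus three fibred knot in $S^3$. By Lemma~\ref{slide}(3), $H_1(G)$ is a unimodular Stallings system for it, of rank two. Denote the Seifert form of this knot by $W_0$.
\end{example}

\section{Stabilization and Stallings systems}\label{stab}

Removing a Hopf band algebraically requires a solution of the quadratic equation $U(p,p)=\pm1$. A Stallings system makes this equation linear. Indeed, if $p\in C^\perp$, $y\in C^\perp$ and $b,b'\in B$, then
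\begin{equation}\label{linear}
U(p+b,\,y+b')=U(p,y)+U(b,y).
\end{equation}
We will remove bands two at a time, in such a way that the system survives. The linear equations are solved with the help of the following lemma.

\begin{lemma}\label{primitive}
Let $Y$ be a lattice, and let $\lambda:Y\to\Z$ and $\theta:Y\to\Z^m$ be surjective, with $m\ge2$. Then there is $y\in Y$ such that $\lambda(y)=1$ and $\theta(y)$ is primitive.
\end{lemma}

\begin{proof}
The group $\Z^m/\theta(\ker\lambda)$ is cyclic. By the Smith normal form, $\theta(\ker\lambda)$ contains the first vector of some basis of $\Z^m$. So any $y$ with $\lambda(y)=1$ can be changed by an element of $\ker\lambda$ to make the first coordinate of $\theta(y)$ equal to $1$.
\end{proof}

\begin{lemma}\label{deplumb}
Let $A$ be admissible, with Stallings system $B$. Suppose that $p,q\in C^\perp$ and $z\in B$ satisfy
$$\la p,q\ra=U(p,p)=U(q,q)=U(z,q)=1,\qquad U(p,q)=\la z,p\ra=0 .$$
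Let $P$ be the span of $p$ and $q$, and let $x\mapsto\bar x$ be the orthogonal projection to $P^\perp$. Then there is an admissible automorphism $A_1$ of $P^\perp$ such that

(1) if $A_1$ is realizable, so is $A$;

(2) $(A_1-1)\bar b=(A-1)b$ for all $b\in B$, and the form $U_1$ associated to $A_1$ vanishes on $\bar B$.
\end{lemma}

\begin{proof}
Write $t_e(x)=x+\la x,e\ra e$. Put $e=(A-1)p$, $e'=(A-1)q$ and $A_1=t_{e'}^{-1}t_e^{-1}A$. We have
$$\la p,e\ra=\la q,e'\ra=1,\qquad \la p,e'\ra=\la Aq,e\ra=0,$$
where the last equality uses \eqref{identity}. It follows that $A_1$ fixes $p$ and $q$, and so it preserves $P^\perp$.

For $b\in B$, \eqref{identity} gives $\la Ab,e\ra=U(p,b)=0$ and $\la Ab,e'\ra=U(q,b)=0$. Thus $A_1b=Ab$. Since $C$ is orthogonal to $B$ and to $P$, this proves (2).

Next, $e'=-p+\bar e'$. The projection of $z$ is $\bar z=z-\la z,q\ra p$, so $\la\bar z,\bar e'\ra=\la \bar z,e'\ra=U(z,q)=1$. Hence $\bar e'$ is primitive.

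Write $F=F_1\natural F_2$ with $H_1(F_1)=P^\perp$ and $H_1(F_2)=P$. In the punctured torus $F_2$ choose curves $p^\circ$ and $q^\circ$ that meet once and represent $p$ and $q$. Also choose disjoint arcs $\hat p$ and $\hat q$ in $F_2$, ending on $\partial F$, so that $\hat p$ misses $p^\circ$ and crosses $q^\circ$ once, while $\hat q$ misses $q^\circ$ and crosses $p^\circ$ once.

For primitive $x\in P^\perp$, either class $x\pm p$ is represented by a band sum of $p^\circ$ with a nonseparating curve in $F_1$. This band sum can be chosen to miss $\hat p$ and to cross $\hat q$ once. In particular $e'$ is represented by such a curve $\gamma'$.

Now write $e=q+kp-mx$ with $x\in P^\perp$ primitive. We have $t_{x+p}^m(q)=q-mx-mp$, and powers of $t_p$ then adjust the coefficient of $p$. Both transvections are induced by Dehn twists supported away from $\hat p$. Applying these twists to $q^\circ$ gives a curve $\gamma$ that represents $e$ and crosses $\hat p$ once.

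Let $h_1$ be any homeomorphism of $F_1$ inducing $A_1$ on $P^\perp$. For the appropriate sign, $h=T_\gamma^{\pm1}T_{\gamma'}^{\pm1}h_1$ induces $A$. Two applications of Theorem~\ref{standard}(3) give $M(h)\cong M(h_1)$. This proves (1). It also shows that $H_1(M(h_1))=0$, so $A_1$ is admissible.
\end{proof}

\begin{thm}\label{unimodular}
An admissible automorphism with a unimodular Stallings system of rank four is realizable.
\end{thm}

\begin{proof}
We induct on the genus $g$. Since $B^\perp$ contains the isotropic lattice $C$ of rank four, $g\ge6$. The case $g=6$ is Proposition~\ref{base}.

Suppose $g>6$, and let $Y=(B\oplus C)^\perp$. The quotient $Y/C$ is unimodular of rank $2g-12$, so $Y$ contains $p_0,q_0$ with $\la p_0,q_0\ra=1$. Define $\pi:Y\to B$ by $\la b,\pi(y)\ra=U(b,y)$. Since $C^\perp=B\oplus Y$ and $U(B,B)=0$, Lemma~\ref{system} shows that $\pi$ is onto.

Apply Lemma~\ref{primitive} three times.
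\begin{itemize}
\item Use $\la\cdot\,,q_0\ra$ and $\pi$ to rechoose $p_0$ so that $u=\pi(p_0)$ is primitive.
\item Use $\la p_0,\cdot\ra$ and $\pi$ modulo $u$ to rechoose $q_0$ so that $u$ and $v=\pi(q_0)$ are part of a basis of $B$.
\item Use $\la\cdot\,,v\ra$ and the quotient map $B\to B/(\Z u\oplus\Z v)\cong\Z^2$ to find $z\in B$ such that $\la z,v\ra=1$ and $u,v,z$ are part of a basis.
\end{itemize}
There is now $b\in B$ with
$$\la b,u\ra=1-U(p_0,p_0),\qquad\la b,v\ra=-U(p_0,q_0),\qquad\la b,z\ra=0 .$$
Put $p=p_0+b$ and $q=q_0+(1-U(q_0,q_0))z$. By \eqref{linear}, the vectors $p,q,z$ satisfy the hypotheses of Lemma~\ref{deplumb}.

The lattice $B\oplus P=B\oplus\Z p_0\oplus\Z q_0$ is unimodular, and $\bar B$ is the orthogonal complement of $P$ in it. So $\bar B$ is unimodular of rank four. By Lemmas~\ref{deplumb}(2) and \ref{system}(2), it is a Stallings system for $A_1$. By induction $A_1$ is realizable, and hence so is $A$.
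\end{proof}

Isotropic systems are easier to find than unimodular ones. They can be converted into unimodular ones by the same procedure.

\begin{thm}\label{isotropic}
An admissible automorphism with an isotropic Stallings system of rank six is realizable.
\end{thm}

\begin{proof}
More generally, suppose that a Stallings system is an orthogonal sum $B=B_1\oplus B_0$, where $B_1$ is unimodular, possibly zero, and $B_0$ is isotropic of rank at least four. We show that one application of Lemma~\ref{deplumb} produces a Stallings system of the same kind in which the rank of $B_1$ has increased by two and that of $B_0$ has decreased by two. Doing this twice reduces the theorem to Theorem~\ref{unimodular}.

Let $Y=(B_1\oplus C)^\perp$, so that $C^\perp=B_1\oplus Y$. Define $\pi,\omega:Y\to B_0^*$ by $\pi(y)=U(\cdot\,,y)$ and $\omega(y)=\la\cdot\,,y\ra$. The map $\pi$ is onto by Lemma~\ref{system}, and $\omega$ is onto because $B\oplus C$ is a summand.

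By Lemma~\ref{primitive} there is $p_0\in Y$ such that $\omega(p_0)$ and $\pi(p_0)$ are both primitive. Choose a rank two summand $E\subset B_0^*$ containing them, and a primitive $u\in B_0$ with $\la u,p_0\ra=0$. By Lemma~\ref{primitive} again, there is $q_0\in Y$ such that $\la u,q_0\ra=1$ and $\pi(q_0)$ is primitive in $B_0^*/E$. Each of the pairs
$$\big(\pi(p_0),\pi(q_0)\big),\qquad\big(\omega(p_0),\pi(q_0)\big),\qquad\big(\omega(p_0),\omega(q_0)\big)$$
is then part of a basis of $B_0^*$. Using the first two pairs, choose $b,b',z\in B_0$, in this order, so that
\begin{align*}
U(b,p_0)&=1-U(p_0,p_0), & U(b,q_0)&=-U(p_0,q_0),\\
U(b',q_0)&=1-U(q_0,q_0), & \la b',p_0\ra&=\la p_0,q_0\ra+\la b,q_0\ra-1,\\
U(z,q_0)&=1, & \la z,p_0\ra&=0 .
\end{align*}
By \eqref{linear}, the vectors $p=p_0+b$, $q=q_0+b'$ and $z$ satisfy the hypotheses of Lemma~\ref{deplumb}.

Since $B_0$ is isotropic, $\omega(p)=\omega(p_0)$ and $\omega(q)=\omega(q_0)$. Choose two elements of $B_0$ dual to this pair. Pairing with them gives a map $H\to\Z^2$ that vanishes on $B\oplus C$ and is an isomorphism on $P$. So $P\oplus B\oplus C$ is a summand of $H$, and $\bar B\oplus C$ is a summand of $P^\perp$. By Lemma~\ref{deplumb}(2), $\bar B$ is a Stallings system for $A_1$.

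Finally, $B_1\perp P$, so $\bar B_1=B_1$, and this lattice is orthogonal to $\bar B_0$. For $x,x'\in B_0$,
$$\la\bar x,\bar x'\ra=\la x,q\ra\la x',p\ra-\la x,p\ra\la x',q\ra .$$
As $\omega(p),\omega(q)$ are part of a basis, $\bar B_0$ is the orthogonal sum of a unimodular plane and an isotropic lattice.
\end{proof}

\section{Realization in $S^3$}\label{S3}

It remains to find Stallings systems. Let $Q(x)=U(x,x)$, a quadratic form whose associated bilinear form is $U+U^T$. A {\it hyperbolic plane} is the span of vectors $e,f$ with $Q(e)=Q(f)=0$ and $(U+U^T)(e,f)=1$. In this section, orthogonality of hyperbolic planes refers to $U+U^T$. We need two known lemmas, and we include their short proofs.

\begin{lemma}\label{wall} \cite{Wa,GRW}
If a lattice contains $w$ orthogonal hyperbolic planes, then the kernel of any linear functional on it contains $w-1$ of them.
\end{lemma}

\begin{proof}
Assume $w\ge2$. On the sum of the planes, the functional is given by pairing with a multiple of a primitive vector. By Wall's theorem \cite{Wa}, the isometry group of this sum is transitive on primitive vectors of a given square. So we may assume that the vector lies in the first plane.
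\end{proof}

The second lemma is an elementary case of Ekedahl's sieve \cite{Ek}.

\begin{lemma}\label{sieve}
Let $f_1,\dots,f_s$ be integer polynomials in $n$ variables whose common zero set $Z\subset\mathbb C^n$ has dimension at most $n-2$. Suppose that for every prime $\ell$ there is a point of $\mathbb F_\ell^n$ where they do not all vanish. Then $\gcd_i f_i(u)=1$ for some $u\in\Z^n$.
\end{lemma}

\begin{proof}
Call $u\in\Z^n$ good at $\ell$ if $\ell$ does not divide every $f_i(u)$. Any $u_0\in\Z^n\setminus Z$ is good at all but finitely many primes. The points that are good at the exceptional primes include a congruence class, which is Zariski dense. The lines joining $u_0$ to $Z$ cover a set of dimension at most $n-1$. So there is $u_1\ne u_0$, good at the exceptional primes, such that the line through $u_0$ and $u_1$ misses $Z$.

The polynomials $f_i(u_0+t(u_1-u_0))$ have no common root, so the ideal they generate in $\Z[t]$ contains an integer $m\neq0$. At each prime one of the values $t=0,1$ gives a good point. By the Chinese remainder theorem, some $t$ gives a point that is good at all primes dividing $m$, and hence at all primes.
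\end{proof}

\begin{thm}\label{main}
Let $V$ be a unimodular Seifert form such that $V+V^T$ contains $30$ orthogonal hyperbolic planes. Then $V$ is the Seifert form of a fibred knot in $S^3$.
\end{thm}

\begin{proof}
By \eqref{identity}, $Q$ contains $30$ orthogonal hyperbolic planes. In particular $g\ge30$.

We first note that, over any field, every eigenspace of $A$ has dimension at most $2g-30$. The eigenvalue is never $1$. If it is not $-1$, the eigenspace is isotropic and has dimension at most $g$. If it is $-1$, the eigenspace lies in the radical of $U+U^T$ and has dimension at most $2g-60$.

By Theorem~\ref{isotropic}, it is enough to find an isotropic Stallings system of rank six. Suppose that $x_1,\dots,x_k$ is a basis of an isotropic Stallings system $B$, with $0\le k\le5$. We enlarge it by one vector. Let
$$H'=(A^{-1}B+B+AB)^\perp .$$
This is a summand cut out by at most $15$ functionals. Every $x\in H'$ satisfies $\la x,B\ra=U(x,B)=U(B,x)=0$.

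By Lemma~\ref{wall}, $H'$ contains a hyperbolic plane, with basis $e,f$. Let $E$ be its orthogonal complement in $H'$ with respect to $U+U^T$. It has rank $n\ge2g-17$. For $u\in E$ put
$$x(u)=e+u-Q(u)f .$$
Then $Q(x(u))=0$, and over any field $u\mapsto x(u)$ is an embedding of affine $n$-space. We need $x(u)$ and $Ax(u)$ to be part of a basis of $H/(B\oplus AB)$. Equivalently, the $2\times2$ minors of their coordinate matrix, which are polynomials in $u$, must have greatest common divisor $1$.

Over a field, these minors all vanish only if $(\lambda A+\mu)x(u)$ lies in the span of $B\oplus AB$ for some point $[\lambda:\mu]$ of the projective line. For a fixed point $[\lambda:\mu]$, the vectors with this property form a subspace of dimension at most $(2g-30)+10$. So over $\mathbb C$ the common zero set has dimension at most $2g-19\le n-2$. Over $\mathbb F_\ell$ it has at most $(\ell+1)\ell^{2g-20}<\ell^n$ points. Lemma~\ref{sieve} now provides $u$, and we take $x_{k+1}=x(u)$.
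\end{proof}

The hypothesis can be read off from classical invariants. Let $\sigma$ be the signature of $V+V^T$. The cokernel of $V+V^T$ is the first homology of the double branched cover of any knot with Seifert form $V$.

\begin{cor}\label{invariants}
A unimodular Seifert form of genus $g$ is realizable if $|\sigma|\le2g-60$ and the cokernel of $V+V^T$ is generated by $2g-61$ elements.
\end{cor}

\begin{proof}
The form $V+V^T$ is even and has odd determinant. Nikulin \cite[Corollary 1.13.5]{Ni} shows that an indefinite nondegenerate even lattice splits off a hyperbolic plane if its rank is at least $3$ plus the minimal number of generators of its discriminant group. Apply this $30$ times, and then apply Theorem~\ref{main}.
\end{proof}

Theorem~\ref{main} has no analogue for links with planar fibres. If such a fibre has an even Seifert form, its monodromy is a framed pure braid that presents $S^3$ as the boundary of a spin $4$-manifold. Rokhlin's theorem then excludes the sum of $E_8$ with any number of hyperbolic planes.

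Our method needs a hypothesis of the kind in Corollary~\ref{invariants}. If $V+V^T$ is definite, or vanishes modulo an odd prime, there is no nonzero Stallings system. The following remains open.

\begin{question}
Is every unimodular Seifert form realizable? In particular, can a form be realizable if it is definite and has no vector with $V(x,x)=\pm1$?
\end{question}

\section{Applications}\label{applications}

We first apply these results to algebraic concordance. Let $W=W_0\oplus(-W_0)$, where $W_0$ is the form of Example~\ref{genus3}. This is a metabolic form of genus six.

\begin{thm}\label{stable}
For every unimodular Seifert form $V$, the form $V\oplus W$ is the Seifert form of a fibred knot in $S^3$.
\end{thm}

\begin{proof}
Each of $W_0$ and $-W_0$ has a unimodular Stallings system of rank two. Their sum is a unimodular Stallings system of rank four for $V\oplus W$, so Theorem~\ref{unimodular} applies.
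\end{proof}

\begin{cor}\label{concordance}
An algebraic concordance class contains a fibred knot in $S^3$ if and only if it contains a unimodular Seifert form. A knot whose Alexander polynomial is monic of degree $2g$ is algebraically concordant to a fibred knot of genus $g+6$.
\end{cor}

\begin{proof}
The first statement follows because $W$ is metabolic. For the second, the Seifert form of such a knot is $S$-equivalent to a unimodular form of genus $g$ \cite{Tr}.
\end{proof}

We next control the geometry of the representatives. Let $c(K)$ be the fractional Dehn twist coefficient of the monodromy of a fibred knot $K$. In $S^3$ it equals $0$ or $1/n$ with $|n|\ge2$; see \cite{Ga} and \cite[Theorem 4.5]{KR}. Call these values {\it allowable}. We will use the following theorem of Long and Morton, which was sharpened by Fathi.

\begin{thm}\label{fathi} \cite{LM,Fa}
Let $f$ be a homeomorphism of a closed surface of genus at least two, and let $\gamma$ be an essential simple closed curve. If every essential simple closed curve has nonzero intersection number with some $f^i(\gamma)$, then $T_\gamma^kf$ is isotopic to a pseudo-Anosov map for all but finitely many $k$.
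\end{thm}

\begin{thm}\label{fdtc}
For every fibred knot $J\subset S^3$ and every allowable $c$, there is a ribbon concordance from $J$ to a hyperbolic fibred knot $K$ with $c(K)=c$.
\end{thm}

\begin{proof}
By mirroring we may assume $c\ge0$. Let $n=1/c$ if $c>0$, and let $n=1$ if $c=0$. We use the notation of Example~\ref{square}. Replacing $J$ by $J\#R$, we may assume that $J$ is nontrivial.

\smallskip
{\it The cable.} The fibre of the $(n,1)$-cable of $R$ consists of a disk $Z$ and parallel copies $F_1,\dots,F_n$ of $F_R$, stacked in the positive direction. Each $F_i$ is attached to $Z$ along an arc $\alpha_i$. For $n\ge2$ the monodromy turns $Z$ one step to the right. It carries $F_i$ to $F_{i+1}$ by the parallelism, followed by a left Dehn twist about a curve parallel to $\partial F_{i+1}$. The map $h_R$ is inserted in the step from $F_n$ to $F_1$.

For $n=2$ this is \cite[Lemma 3.1]{KR}. In general it can be read from the fibration $\arg(w^n-z)$ of the solid torus $\{|w|\le2,\ |z|=1\}$. The flow $(e^{it}w,e^{int}z)$ permutes the fibres. Its return map has order $n$, and on the boundary torus it travels once around the longitude. The left twist compensates for this.

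Attach the fibre $F_J$ of $J$ to $Z$ between $F_n$ and $F_1$. This gives the fibre $S$ of the connected sum of $J$ and the cable. Call its monodromy $h_0$. Let $\beta_i$ be the copy of $\beta$ in $F_i$, let $\kappa_n$ be the copy of $\kappa$ in $F_n$, and let $S'$ be $S$ cut along all of the $\beta_i$. By Example~\ref{square}, $\partial S'$ is the split union of $J$ and an $n$-component unlink, and $\kappa_n$ bounds a compressing disk $D$ for $S'$.

\smallskip
{\it Stallings' twists.} Call a curve in $S'$ {\it good} if it is the boundary of a regular neighborhood of $\kappa_n\cup y$, where $y\subset S'$ is a simple closed curve crossing $\kappa_n$ once. A good curve separates $S$. It bounds a compressing disk for $S'$, made of two copies of $D$ and a band along $y$.

Twisting along a good curve is therefore a Stallings' twist \cite{St}, and it leaves the embedded surface $S'$ unchanged. So for good curves $\gamma$ and $\gamma'$ and all integers $j,k$, the map
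$$h=T_{\gamma'}^kT_\gamma^jh_0$$
is the monodromy of a fibred knot $K\subset S^3$ obtained from $\partial S'$ by $n$ fusion bands. These bands give a ribbon concordance from $J$ to $K$.

\smallskip
{\it The coefficient.} If $n=1$, then $h$ moves $\beta_1$ to the right at one end and to the left at the other, because the twists fix $\beta_1$. Hence $c(h)=0$ \cite[Corollary 2.6]{KR}. In this case take any good $\gamma$ and $j=0$.

Suppose $n\ge2$. Fix a boundary line $L$ of the universal cover of $S$. Seen from $L$, the other boundary lines and the points at infinity are ordered from left to right. Identify an arc starting on $L$ with the line on which it ends. Homeomorphisms preserve this order, acting by their lifts that fix $L$, and right Dehn twists move nothing to the left \cite{HKM}. Let $\tau$ be the right twist about $\partial S$. If $h^n(x)\ge\tau(x)$ for some arc $x$, then $c(h)\ge1/n$, and likewise with both inequalities reversed \cite[Corollary 2.6, Proposition 2.7]{KR}.

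Lift the arcs $\alpha_i$ and $\beta_i$ so that they start in one period of $L$, along which $L$ runs through $F_1,\dots,F_n,F_J$. Let $\alpha_i$ start where $L$ enters $F_i$, and orient the $\beta_i$ compatibly. For $i<n$,
$$h_0(\alpha_i)=\alpha_{i+1},\qquad h_0(\beta_i)\le\beta_{i+1}.$$
Also $h_0(\beta_n)<\tau(\beta_1)$, because the arc that cuts off $F_J$ is fixed and lies between $\beta_n$ and $\tau(\beta_1)$. Twists along good curves fix every $\beta_i$. So $h^n(\beta_1)\le\tau(\beta_1)$, and $c(h)\le1/n$ for all choices.

For the lower bound we use, as in \cite{KR}, a curve that joins two of the copies. Let $y$ be the band sum of the copy of $d$ in $F_n$ and the copy of $\kappa$ in $F_1$. Take the band in $S'$, missing $\kappa_n$, so that it leaves $F_n$, follows $\partial S$ around $F_J$, and enters $F_1$. Let $\gamma$ be the corresponding good curve.

The curve $\gamma$ meets $F_n$, $F_J$ and $F_1$ in essential arcs. So it has a lift $\tilde\gamma$ that passes through the consecutive lifts of $F_n$, $F_J$ and $F_1$ along $L$, and whose right endpoint is to the right of $\tau(\alpha_1)$. The arc $h_0(\alpha_n)$ follows $L$ to the end of $F_n$. It then crosses $Z$ directly to $F_1$, without running around $F_J$. Hence $\tilde\gamma$ separates its terminal line from $L$.

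High powers of $T_\gamma$ push such a line past any given line to the left of the right endpoint of $\tilde\gamma$. Fix $j>0$ with $T_\gamma^jh_0(\alpha_n)\ge\tau(\alpha_1)$. For every good $\gamma'$ and every $k\ge0$ we then have $h(\alpha_i)\ge\alpha_{i+1}$ for $i<n$, and $h(\alpha_n)\ge\tau(\alpha_1)$. Thus $c(h)=1/n$.

\smallskip
{\it Hyperbolicity.} Cap off $S$ with a disk to get $\hat S$, and let $f$ be the extension of $T_\gamma^jh_0$. Let $X\subset\hat S$ be $S'$ cut along $\kappa_n$. It is connected and has positive genus. Its complement consists of an annulus around $\kappa_n$ and a planar surface whose homology has the classes of the $\beta_i$ as a basis. In particular $X$ is an essential subsurface.

We claim that no essential curve $\delta$ has all of its $f$-iterates isotopic off $X$. Otherwise the class of $\delta$ has a nonzero component $x$ in some $H_1(F_i)$, and the corresponding component of each $f^{mn}(\delta)$ is a multiple of $\beta$ or of $\kappa$. Since $\gamma$ separates, $f^n$ acts on $H_1(F_i)$ as the monodromy $A_R$ of the square knot, which satisfies $A_R^2=A_R-1$. So $x$, $A_Rx$ and $A_R^2x$ are pairwise independent. They cannot lie on two lines, and this proves the claim.

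Let $\psi$ be a homeomorphism of $X$ in a pseudo-Anosov class. The curves $\gamma_m=\psi^m(\gamma)$ are good, and they converge projectively to a measured lamination $\lambda$ that fills $X$. We show that some $\gamma_m$ satisfies the hypothesis of Theorem~\ref{fathi}.

If not, each $\gamma_m$ has all of its iterates disjoint from an essential curve $\delta_m$. Let $\nu$ be a minimal component of a projective limit of the $\delta_m$. Then $\nu$ has intersection number zero with every $f^i(\lambda)$, so it does not fill $\hat S$. Let $\delta$ be $\nu$ if $\nu$ is a closed curve, and otherwise a boundary curve of the subsurface that $\nu$ fills. Then $\delta$ also has intersection number zero with every $f^i(\lambda)$. It can therefore be isotoped off every $f^i(X)$, contrary to the claim.

Take $\gamma'$ to be such a $\gamma_m$, and choose $k>0$ so that $T_{\gamma'}^kf$ is pseudo-Anosov. As in \cite[Corollary 3.4]{KR}, $h$ is then pseudo-Anosov, since a periodic curve in $S$ that is not boundary parallel remains essential in $\hat S$. By Thurston's theorem, $K$ is hyperbolic.
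\end{proof}

Combining Corollary~\ref{concordance} and Theorem~\ref{fdtc} gives

\begin{cor}
There is a hyperbolic fibred knot in $S^3$ with a given algebraic concordance class and a given fractional Dehn twist coefficient if and only if the class contains a unimodular Seifert form and the coefficient is allowable. \qed
\end{cor}

\end{document}
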